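\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lecp}{\leq_{cp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newenvironment{pf}[1][]{\par\noindent\textbf{Proof}#1: }{\hfill$\Box$\par\medskip}

\title{\bf Extension of homogeneous decoherence functionals\\
for closed and open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

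\begin{document}
\maketitle

\begin{abstract}
\noindent In the history approach to quantum theory the dynamics prescribes
the decoherence functional only on homogeneous histories, while the axioms
ask for a functional on all projections of a tensor product. Rudolph and
Wright showed that no bounded extension exists for a closed system with an
infinite dimensional Hilbert space.

We determine which dynamics admit an extension. For a channel $\Phi$ on an
arbitrary von Neumann algebra, bounded extensions exist for all initial
states if and only if $\Phi$ is dominated, in the completely positive order,
by a centre-valued map. The least norm $\nu(\Phi)$ of such a map is exactly
the supremum of the norms of the two-time functionals. On infinite factors
the $n$-time functional has norm $\nu(\Phi_1)\cdots\nu(\Phi_{n-1})$ in every
state, and a completely additive extension exists precisely when this number
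is finite. We also treat processes with memory, compute the norm for closed
systems with arbitrary algebras of observables, and show that the existence
of a merely finitely valued extension of the standard functional depends on
the axiom of choice.
\end{abstract}

\section{Introduction}

This paper concerns the existence of decoherence functionals in the history
approach to quantum mechanics. The approach goes back to Griffiths
\cite{Gri}. In the form given to it by Isham \cite{Ish}, a sequence of
single-time events $p_1,\dots,p_n$ is represented by the \emph{homogeneous}
projection $p_1\otimes\cdots\otimes p_n$, and every projection in the tensor
product counts as a history. The state and the dynamics are encoded in a
decoherence functional, which should be defined on all pairs of histories.
Quantum mechanics supplies its values on homogeneous pairs only, so one has
to ask whether these values can be extended.

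In finite dimensions they can, and the extension has the trace representation
of Isham, Linden and Schreckenberg (ILS) \cite{ILS}. Wright \cite{W95,W98}
developed the theory of bounded decoherence functionals on von Neumann
algebras. Rudolph and Wright \cite{RW} then examined the standard functional
of a closed system with an infinite dimensional Hilbert space. They proved
that its ILS series diverges on some histories and that the associated
quadratic form is unbounded. This excludes bounded and completely additive
extensions, and they concluded that no finitely valued extension exists; see
also \cite{Rud}. They obtained an ILS-type representation by a bounded
operator as a substitute. For a recent account of the formalism and its
relation to process matrices see \cite{AS}.

We replace this negative theorem by a necessary and sufficient condition,
allowing irreversible dynamics and general algebras of observables. To a
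channel $\Phi$ we attach the least norm $\nu(\Phi)\in[1,\infty]$ of a
centre-valued map $\Psi$ for which $\Psi-\Phi$ is completely positive. For
matrix algebras this is a known quantity. Its reciprocal is the optimal
probability of simulating $\Phi$ from the future to the past, found by
Genkina, Chiribella and Hardy \cite{GCH}. Its logarithm is the
max-information of the channel, which is additive under tensor products
\cite{FWTB,TWH}. Its role in the extension problem appears to be new.

Section II contains the definitions. In Section III we treat general
processes, which may have memory, when the last algebra is properly infinite.
Our main results are in Section IV. Theorem \ref{main} states, with no
restriction on the algebras, that bounded extensions exist for all initial
states if and only if $\nu(\Phi)<\infty$, and identifies $\nu(\Phi)$ as the
optimal two-time bound. The proof uses a version, valid in every von Neumann
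algebra, of Choi's bound on the rank of extreme completely positive maps.
Theorem \ref{exact} gives the exact norm for a single state and any number of
times when the last algebra is properly infinite. For factors the norm is
$\prod_j\nu(\Phi_j)$. The unboundedness theorem of \cite{RW} is the case
$\nu(\id_{\B(\HH)})=\infty$.

Section V returns to standard quantum mechanics. We solve the problem for
closed systems with any algebra and any normal state. We show that finitely
valued extensions do exist if the axiom of choice is admitted, so that the
conclusion of \cite{RW} needs a regularity assumption, and that a very weak
one suffices. Arbitrarily weak two-photon damping of an oscillator is shown
to restore a completely additive extension. Finally the ILS-type
representation is carried over to all processes on type I factors.

\section{Homogeneous decoherence functionals of quantum processes}

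\subsection{Processes and channels}

Let $\M_1,\dots,\M_n$ be von Neumann algebras with centres $Z_1,\dots,Z_n$.
They describe the observables at $n$ successive times. Let $\A$ be their von
Neumann tensor product and $\A_0=\M_1\odot\cdots\odot\M_n$ their algebraic
tensor product, with the norm and order inherited from $\A$. Partial tensor
products are regarded as subalgebras of $\A$. The \emph{histories} are the
projections of $\A$. Inner products and sesquilinear forms are linear in the
first variable.

\medskip\noindent\textbf{Definition} \emph{A \textbf{process} consists of
normal unital representations $\pi_j$ of $\M_j$ on Hilbert spaces $K_j$,
isometries $V_j:K_j\to K_{j+1}$ and a unit vector $\Omega\in K_1$. Its form on
$\A_0$ is $D(X,Y)=\langle RX,RY\rangle$, where $R$ is linear and
\[ R(x_1\otimes\cdots\otimes x_n)=\pi_n(x_n)V_{n-1}\cdots
\pi_2(x_2)V_1\pi_1(x_1)\Omega . \]
Its \textbf{homogeneous decoherence functional} $d^{hom}$ is the restriction
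of $D$ to pairs of homogeneous projections.}
\medskip

These are the usual correlation kernels of a system coupled to an
environment; compare \cite{AFL}. A \emph{channel} is a normal unital
completely positive map. A normal state $\phi$ on $\M_1$ and channels
$\Phi_j:\M_{j+1}\to\M_j$ determine the \emph{Markov process}
$(\phi;\Phi_1,\dots,\Phi_{n-1})$: take the GNS representation of $\phi$ and
successive Stinespring dilations
$V_j^*\pi_{j+1}(\cdot)V_j=\pi_j\circ\Phi_j$. Then $D=\phi\circ Q_1$, where
the $\M_j$-valued forms $Q_j$ on $\M_j\odot\cdots\odot\M_n$ are given by
\[ Q_n(x,y)=y^*x,\qquad
Q_j(x\otimes B,\,y\otimes C)=y^*\,\Phi_j\big(Q_{j+1}(B,C)\big)\,x . \]
We write $Q_j(X)=Q_j(X,X)$. This element is positive, and
$Q_j(Xa,Yb)=b^*Q_j(X,Y)a$ for $a,b\in\M_j$. If all $\M_j=\B(\HH)$, all
$\Phi_j=\id$ and $\phi=\tr(\rho\,\cdot)$, we obtain the \emph{standard}
functional in the Heisenberg picture,
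\[ d^{hom}_\rho(h,k)=\tr(h_n\cdots h_1\,\rho\,k_1\cdots k_n). \]

We write $\Phi\lecp\Psi$ if $\Psi-\Phi$ is completely positive.

\medskip\noindent\textbf{Definition} \emph{For a channel $\Phi:\M_2\to\M_1$
put
\[ \nu(\Phi)=\inf\big\{\|\Psi(1)\| \;:\; \Psi:\M_2\to Z_1
\text{ normal},\ \Phi\lecp\Psi\big\}, \]
with $\nu(\Phi)=\infty$ if there is no such $\Psi$.}
\medskip

If $\M_1$ is a factor, $\Psi$ is just a normal positive functional. We denote
the centre-valued trace of a finite algebra by $x\mapsto x^\natural$. In an
algebra of type I$_k$, $k<\infty$, it is the average of the conjugations by
the $k^2$ Weyl unitaries, one of which is $1$. Hence
\begin{equation}\label{weyl}
\id\lecp k^2\,(\cdot)^\natural \qquad\text{in type I}_k .
\end{equation}

\subsection{Extensions and majorants}

An \emph{extension} of $d^{hom}$ is a complex valued function $d$ on all
pairs of histories which agrees with $d^{hom}$ on homogeneous pairs,
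satisfies $d(p,q)=\overline{d(q,p)}$ and $d(p,p)\geq0$, and is additive in
$p$ over finite orthogonal sums. It is \emph{completely additive} if it is
additive over arbitrary orthogonal sums. It is \emph{Borel} if each
$d(\cdot,q)$ is a Borel function for the ultraweak topology. Put
\begin{align*}
\|D\|&=\sup\{D(X,X): X\in\A_0,\ \|X\|\leq1\},\\
\|D\|_c&=\sup\Big\{\sum_kD(X_k,X_k): X_k\in\A_0,\ \sum_kX_k^*X_k\leq1\Big\},
\end{align*}
the sums being finite. Thus $\|D\|\leq\|D\|_c$. A \emph{majorant} of $D$ is a
positive functional $\omega$ on the norm closure of $\A_0$ such that
$D(X,X)\leq\omega(X^*X)$ for all $X\in\A_0$. Its \emph{mass} is $\omega(1)$.

We use the textbook theory of operator algebras \cite{KR,Tak} freely. In
particular, by Dixmier's approximation theorem, finitely many given elements
of a von Neumann algebra can be moved arbitrarily close to the centre by one
convex combination of inner automorphisms. In a finite algebra each $x$ is
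thereby moved close to $x^\natural$. We also need the following results.

\begin{theo}\label{quoted}
{\rm (a) (Bunce and Wright \cite{BW}, Wright \cite{W95})} On a von Neumann
algebra without type I$_2$ summand, a bounded orthoadditive complex function
of a projection extends uniquely to a bounded linear functional. A bounded
function of two projections which is orthoadditive in each extends uniquely
to a bounded sesquilinear form.

{\rm (b) (Dorofeev \cite{Dor})} A completely additive complex function on the
projections of a properly infinite von Neumann algebra is bounded.

{\rm (c) (Pearcy and Topping \cite{PT})} A properly infinite von Neumann
algebra is the linear span of its projections.
\end{theo}

The next lemma is the familiar Pietsch-type domination argument; see
\cite{Pis}. It does not require $\Omega$ to be normalized.

\begin{lem}\label{maj}
$D$ has a majorant if and only if $\|D\|_c<\infty$, and $\|D\|_c$ is then the
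least mass of a majorant. The GNS representation of a majorant of least mass
is normal on each $\M_j$. If $D$ has a majorant, then $d^{hom}$ has a bounded
extension. If the majorant extends to a normal functional on $\A$, this
extension can be chosen completely additive.
\end{lem}

\begin{pf}
Clearly $\|D\|_c\leq\omega(1)$ for every majorant. Let $c=\|D\|_c<\infty$.
The functions $\sigma\mapsto\sum_k(c\,\sigma(X_k^*X_k)-D(X_k,X_k))$ on the
state space of the closure of $\A_0$ form a convex cone, and each has a
non-negative maximum. Separating this cone from the strictly negative
continuous functions gives a probability measure with non-negative integral
on the cone. If $\sigma$ is its barycentre, $c\sigma$ is a majorant.

Let $(\pi,\xi)$ be the GNS pair of a majorant $\omega$. There is an operator
$0\leq T\leq1$ with
\begin{equation}\label{gns}
D(X,Y)=\langle T\pi(X)\xi,\pi(Y)\xi\rangle .
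\end{equation}
Let $e$ be the central projection of $\pi(\M_j)''$ which carries the normal
part of $\pi|_{\M_j}$. It commutes with $\pi(\A_0)$. The functional
$x\mapsto D(xX,Y)$ on $\M_j$ is normal, so its singular part
$x\mapsto\langle T\pi(x)(1-e)\pi(X)\xi,\pi(Y)\xi\rangle$ vanishes. Hence
$T=eTe$, and $e\xi$ also defines a majorant. If $\omega$ has least mass, then
$e\xi=\xi$ and so $e=1$.

Finally extend $\omega$ to a positive functional on $\A$, normal if possible.
Its GNS space contains that of $\omega$. Extend $T$ by zero; then (\ref{gns})
defines the required extension.
\end{pf}

\begin{lem}\label{lin}
Let $d$ be a bounded extension of $d^{hom}$, and let $z\in Z_1$ be a
projection such that $z\A$ has no type I$_2$ summand. Then the bounded form
on $z\A$ determined by $d$ agrees with $D$ on $z\A_0$.
\end{lem}

\begin{pf}
The form exists by Theorem \ref{quoted}(a). On elementary tensors both forms
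are norm continuous in each of the $2n$ entries. They agree when all entries
are projections, and projections span a norm dense subspace.
\end{pf}

The last lemma of this section is an automatic continuity result of the kind
proved by Christensen \cite{Chr}. We include a proof, which uses no more than
dependent choice.

\begin{lem}\label{baire}
If $\mu:2^{\mathbb N}\to\mathbb C$ is finitely additive and has the Baire
property, then $\mu(S)=\sum_{i\in S}\mu(\{i\})$ for all $S\subset\mathbb N$.
\end{lem}

\begin{pf}
Let $\ep>0$. The preimage of some open disc of radius $\ep$ is comeagre in a
basic open set. By additivity there are $m\in\mathbb N$ and $c\in\mathbb C$
such that $|\mu(B)-c|<\ep$ for a comeagre family $G$ of subsets $B$ of
$I=\{m,m+1,\dots\}$. Let $S\subset I$. The quadruples of subsets of $I$ with
$1_{B_1}+1_{B_2}-1_{B_3}-1_{B_4}=1_S$ form a product of finite sets, and each
of the four coordinate maps is a continuous open surjection onto $2^I$. By
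Baire's theorem some quadruple lies in $G^4$. Thus $|\mu(S)|<4\ep$ for every
$S\subset I$, which proves the claim.
\end{pf}

\section{The properly infinite case: an extension theorem for general
processes}

\begin{theo}\label{general}
Consider any process for which $\M_n$ is properly infinite.
\begin{itemize}
\item[(i)] $\|D\|=\|D\|_c$, and $d^{hom}$ has a bounded extension if and only
if $D$ has a majorant.
\item[(ii)] There is at most one completely additive extension, and it is
bounded. If all $\M_j$ have separable predual, an extension is Borel if and
only if it is completely additive.
\item[(iii)] Suppose $\M_j=\B(\HH_j)$ for all $j$. A completely additive
extension exists if and only if $\|D\|<\infty$. In that case $\|D\|$ is the
least trace of a positive operator $\sigma$ on $\bigotimes_j\HH_j$ such that
$D(X,X)\leq\tr(X\sigma X^*)$ on $\A_0$.
\end{itemize}
\end{theo}

\begin{pf}
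(i) Choose isometries $s_k\in\M_n$ with orthogonal ranges. For
$X=\sum_ks_kX_k$ we have $X^*X=\sum_kX_k^*X_k$ and $RX=\sum_k\pi_n(s_k)RX_k$,
so $D(X,X)=\sum_kD(X_k,X_k)$. Hence the norms coincide. Since $\A$ is
properly infinite, the equivalence follows from Lemmas \ref{maj} and
\ref{lin}.

(ii) Boundedness is Wright's result \cite{W98}; here is the argument. Let $d$
be completely additive. By Theorem \ref{quoted}(a),(b), each $d(\cdot,q)$
extends to a bounded functional $f_q$, which is normal by complete
additivity. By Hermitian symmetry $\sup_q|f_q(p)|<\infty$ for every
projection $p$. Theorem \ref{quoted}(c) and the uniform boundedness principle
give $\sup_q\|f_q\|<\infty$. Thus $d$ comes from a bounded, separately normal
form. By Lemma \ref{lin} this form equals $D$ on the ultraweakly dense
subspace $\A_0$, so it is unique. It is clearly Borel.

Conversely let $d$ be Borel and let $(p_i)$ be an orthogonal sequence. The
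map $S\mapsto\sum_{i\in S}p_i$ is continuous on $2^{\mathbb N}$, so Lemma
\ref{baire} applies to $S\mapsto d(\sum_{i\in S}p_i,q)$. Hence $d$ is
countably additive, which suffices when the preduals are separable.

(iii) Commuting normal unital representations of the $\B(\HH_j)$ combine to a
normal representation of $\B(\bigotimes_j\HH_j)$. A majorant of least mass is
therefore normal on $\A$. Now apply Lemma \ref{maj}, (i) and (ii).
\end{pf}

\section{The extension theorem for Markov processes}

\subsection{The criterion and the exact norm}

\begin{theo}\label{main}
Let $\Phi:\M_2\to\M_1$ be a channel between arbitrary von Neumann algebras,
and let $D_\phi$ be the form of the process $(\phi;\Phi)$. Then
\begin{equation}\label{sharp}
\sup_\phi\|D_\phi\|=\nu(\Phi),
\end{equation}
where $\phi$ runs through the normal states. The homogeneous decoherence
functional of $(\phi;\Phi)$ has a bounded extension for every $\phi$ if and
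only if $\nu(\Phi)<\infty$. If $\M_1=\M_2$, the same criterion holds for the
processes $(\phi;\Phi,\dots,\Phi)$ of any fixed order $n\geq2$.
\end{theo}

For a single state we have to keep track of the centres. Call a sequence of
elements $w_j\in Z_j$, $0\leq w_j\leq1$, \emph{admissible} if $w_n=1$ and for
each $j<n$ there is a normal positive map $\Psi_j:\M_{j+1}\to Z_j$ with
\begin{equation}\label{adm}
\Psi_j(1)\leq1,\qquad w_j\,\Phi_j(\cdot)\lecp\Psi_j(w_{j+1}\,\cdot\,).
\end{equation}
For positive $w$ we put
$\phi(w^{-1})=\lim_{\ep\downarrow0}\phi((w+\ep)^{-1})\in[0,\infty]$.

\begin{theo}\label{exact}
For every Markov process,
\[ \|D\|_c=\min\{\phi(w_1^{-1}) : (w_1,\dots,w_n)\text{ admissible}\}, \]
and one admissible sequence attains the minimum for all $\phi$. If $\M_n$ is
properly infinite, this number equals $\|D\|$, and a bounded extension exists
if and only if it is finite.
\end{theo}

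If $\Phi_j\lecp c_j\Psi_j$ with $\Psi_j$ normal, centre-valued and
contractive, then the scalars $w_j=(c_j\cdots c_{n-1})^{-1}$ are admissible.
So the theorem gives, for arbitrary algebras,
\begin{equation}\label{prod}
\|D\|_c\leq\nu(\Phi_1)\cdots\nu(\Phi_{n-1}).
\end{equation}

\begin{co}\label{factor}
Let $\M_1,\dots,\M_n$ be factors with $\M_n$ infinite. Then for every initial
state
\[ \|D\|=\nu(\Phi_1)\cdots\nu(\Phi_{n-1}), \]
and the following are equivalent:
\begin{itemize}
\item[(i)] $\nu(\Phi_j)<\infty$ for all $j$;
\item[(ii)] $d^{hom}$ has a bounded extension;
\item[(iii)] $d^{hom}$ has a (necessarily unique) completely additive
extension.
\end{itemize}
For separable preduals they are also equivalent to the existence of a Borel
extension.
\end{co}

\subsection{Computation of the norm}

We begin with two lemmas which produce central elements and centre-valued
bounds.

\begin{lem}\label{convex}
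Let $\CC$ be a set of positive elements of a von Neumann algebra $\M$.
Suppose that $1\in\CC$, and that $\CC$ contains every finite sum
$\sum a_l^*y_la_l$ with $y_l\in\CC$ and $\sum a_l^*a_l\leq1$. Then there is a
largest positive central element $w$ with $wy\leq1$ for all $y\in\CC$, and
$\sup_{y\in\CC}\psi(y)=\psi(w^{-1})$ for every normal positive functional
$\psi$.
\end{lem}

\begin{pf}
The central elements in question are bounded by $1$ and are closed under
finite maxima and increasing limits. So $w$ exists. From
$(w+\ep)y\leq1+\ep\|y\|$ we get $\psi(y)\leq\psi(w^{-1})$.

Put $g=(w+\ep)^{-1}$. Choose a maximal family of non-zero partial isometries
$v_l$ with orthogonal initial projections such that
$gv_l^*v_l\leq v_l^*y_lv_l$ for some $y_l\in\CC$. Suppose that
$f=1-\sum v_l^*v_l\neq0$, and let $z$ be its central support. Since $w$ is
largest, there is $y\in\CC$ for which the spectral projection $e$ of
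$(w+\ep z)y$ belonging to $(1,\infty)$ is non-zero. We have $e\leq z$ and
$ge\leq y$. By comparison theory there is a partial isometry $v\neq0$ with
$v^*v\leq f$ and $vv^*\leq e$. Then $gv^*v\leq v^*yv$, contradicting
maximality. So $\sum v_l^*v_l=1$ and
$\psi(g)\leq\sum_l\psi(v_l^*y_lv_l)\leq\sup_\CC\psi$.
\end{pf}

\begin{lem}\label{central}
Let $\M,\N$ be von Neumann algebras, $Z$ the centre of $\M$, and $\psi$ a
normal state on $\M$ with central support $z$. Let $\Theta:\N\to\M$ and
$\Psi:\N\to Zz$ be completely positive. Let $\omega$ be a positive functional
on $\M\otimes_{\min}\N$, normal in the first variable, with
$\omega(c\otimes y)=\psi(c\Psi(y))$ for $c\in Z$ and $y\in\N$. Suppose that
\begin{equation}\label{hyp}
\sum_{\al,\be}\psi\big(x_\al^*\Theta(y_\al^*y_\be)x_\be\big)\leq\omega(X^*X)
\qquad\text{for all } X=\sum_\al x_\al\otimes y_\al .
\end{equation}
Then $z\Theta\lecp\Psi$.
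\end{lem}

\begin{pf}
Fix $X$ and put $Y=\sum x_\al^*(\Psi-\Theta)(y_\al^*y_\be)x_\be$. We must
show that $zY\geq0$. For $\delta>0$ let $e$ be the spectral projection of $Y$
belonging to $(-\infty,-\delta]$, and let $z'$ be its central support. Choose
partial isometries with $v_lv_l^*\leq e$ and $\sum v_l^*v_l=z'$. The map
$S(x)=\sum v_l^*xv_l$ is $Z$-linear and satisfies $S(Y)\leq-\delta z'$. The
bounded functionals
\[ g_{\al\be}(x)=\omega(x\otimes y_\al^*y_\be)-\psi(x\Psi(y_\al^*y_\be)) \]
vanish on $Z$. Let $U(x)=\sum t_iu_i^*xu_i$ be a convex combination of inner
automorphisms of $\M$. Apply (\ref{hyp}) to $Xv_lu_i$, multiply by $t_i$, and
sum over $i$ and $l$ using normality. This yields
\[ \delta\psi(z')\leq-\psi(US(Y))\leq
\sum_{\al,\be}g_{\al\be}\big(US(x_\al^*x_\be)\big). \]
By Dixmier's theorem the right hand side can be made arbitrarily small. Thus
$\psi(z')=0$ and $ze=0$, for every $\delta>0$.
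\end{pf}

\begin{pf}[ of Theorem \ref{exact}]
Let $(w_j)$ be admissible. Define maps $E_j$ from
$\M_j\odot\cdots\odot\M_n$ to $\M_j$ by $E_n=\id$ and
$E_j(x\otimes B)=x\Psi_j(E_{j+1}B)$. They are $\M_j$-bimodule maps. They
extend to completely positive contractions on the minimal tensor products,
because positive maps into $Z_j$ are completely positive and multiplication
is a $^*$-homomorphism $\M_j\otimes_{\min}Z_j\to\M_j$. We claim that
\begin{equation}\label{upper}
w_jQ_j(X)\leq E_j(X^*X).
\end{equation}
This is clear for $j=n$. Assume it for $j+1$ and apply it to
$\sum B_\al y_\al$ with arbitrary $y_\al\in\M_{j+1}$. We obtain the matrix
inequality $[w_{j+1}m_{\al\be}]\leq[E_{j+1}(B_\al^*B_\be)]$, where
$m_{\al\be}=Q_{j+1}(B_\be,B_\al)$ is a positive matrix. For
$X=\sum x_\al\otimes B_\al$, (\ref{adm}) now gives
\[ w_jQ_j(X)=\sum x_\al^*w_j\Phi_j(m_{\al\be})x_\be
\leq\sum x_\al^*\Psi_j(w_{j+1}m_{\al\be})x_\be\leq E_j(X^*X). \]
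This proves (\ref{upper}). Put
\[ \CC_j=\Big\{\sum_kQ_j(X_k):\sum_kX_k^*X_k\leq1\Big\}\subset\M_j . \]
These sets satisfy the hypotheses of Lemma \ref{convex}, and
$\|D\|_c=\sup_{\CC_1}\phi$. By (\ref{upper}), $w_1y\leq1$ for all
$y\in\CC_1$. Hence $\|D\|_c\leq\phi(w_1^{-1})$.

From now on let $w_j$ be the element which Lemma \ref{convex} assigns to
$\CC_j$. Then $w_n=1$ and $\|D\|_c=\phi(w_1^{-1})$ for all $\phi$. We show
that this sequence is admissible.

Fix $j<n$ and a normal state $\psi$ on $\M_j$ with central support $z$. For a
projection $e\in Z_j$, the form $D_e=\psi(ew_jQ_j(\cdot,\cdot))$ belongs to
an unnormalized Markov process starting at time $j$, and
$\|D_e\|_c\leq\psi(e)$. Let $\omega$ be a majorant of $D_1$ of least mass.
Since $D_1=D_e+D_{1-e}$ and $\omega((1-e)\,\cdot)$ is a majorant of
$D_{1-e}$,
\[ \omega(1)=\|D_1\|_c\leq\psi(e)+\omega(1-e). \]
Thus $\omega\leq\psi$ on $Z_j$. The Radon--Nikodym theorem gives a positive
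map $\Psi:\M_{j+1}\to Z_jz$ with $\Psi(1)\leq1$ and
$\omega(c\otimes y)=\psi(c\Psi(y))$ for $c\in Z_j$. By Lemma \ref{maj},
$\omega$ is normal in each variable. Since $\psi$ is faithful on $Z_jz$, the
map $\Psi$ is normal.

For $X=\sum x_\al\otimes y_\al\in\M_j\odot\M_{j+1}$ consider the normal
positive functional
\[ f(y)=\sum_{\al,\be}\psi\big(x_\al^*w_j\Phi_j(y_\al^*\,y\,y_\be)x_\be\big)
\]
on $\M_{j+1}$. If $y=\sum_kQ_{j+1}(B_k)$ with $\sum B_k^*B_k\leq1$, then
\[ f(y)=\sum_kD_1(B_kX,B_kX)\leq\sum_k\omega(X^*B_k^*B_kX)\leq\omega(X^*X). \]
By Lemma \ref{convex}, $f(g)\leq\omega(X^*X)$ for $g=(w_{j+1}+\ep)^{-1}$.
This is (\ref{hyp}) with $\Theta=w_j\Phi_j(g\,\cdot)$. Lemma \ref{central}
therefore gives $zw_j\Phi_j\lecp\Psi((w_{j+1}+\ep)\,\cdot)$. Let $\ep\to0$,
and add these inequalities over a family of states $\psi$ whose central
supports form a partition of unity. We obtain (\ref{adm}).

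The last assertion follows from Theorem \ref{general}(i) and Lemma \ref{maj}.
\end{pf}

\begin{pf}[ of Corollary \ref{factor}]
Admissible sequences now consist of scalars. If $w_1>0$, then (\ref{adm})
shows that all $w_j>0$ and $\nu(\Phi_j)\leq w_{j+1}/w_j$. Hence
$\prod\nu(\Phi_j)\leq w_1^{-1}$, and equality holds in (\ref{prod}). This
gives the norm and the equivalence of (i) and (ii). If $w_1>0$, then by
(\ref{upper}) the functional
$w_1^{-1}\phi\otimes\Psi_1\otimes\cdots\otimes\Psi_{n-1}$ is a majorant. It
is normal on $\A$, so (iii) holds by Lemma \ref{maj}. The rest is Theorem
\ref{general}(ii).
\end{pf}

\subsection{Arbitrary algebras: a generalized Choi theorem}

In a finite algebra there are no isometries with orthogonal ranges, and
$\|D\|$ can be smaller than $\|D\|_c$. For two times the difference
disappears on taking the supremum over states. For matrix algebras this comes
from Choi's theorem that an extreme unital completely positive map into $M_k$
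has at most $k$ Kraus operators \cite{Choi}. His proof counts dimensions. We
replace the count by a trace, and extreme points by the following variational
principle of Stegall \cite{Ste}: a bounded continuous real function on a
non-empty closed bounded convex subset of a real Hilbert space attains its
maximum after the addition of a suitable linear functional of arbitrarily
small norm.

For $P\in M_r(\N)$ we write $\Tr P=\sum_\al P_{\al\al}\in\N$.

\begin{lem}\label{choi}
Let $\N$ be a von Neumann algebra and $W$ a positive functional on $M_r(\N)$.
Then
\[ \sup\{W(P):P\geq0,\ \Tr P\leq1\}
=\sup\Big\{W([b_\al^*b_\be]): b_\al\in\N,\ \sum_\al b_\al^*b_\al\leq1\Big\}.
\]
\end{lem}

\begin{pf}
Only ``$\leq$'' needs proof. By Kaplansky's density theorem the right hand
side is unchanged on passing to $\N^{**}$. So we may assume that $W$ is
normal, and both sides are then additive over central summands. Fix
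$P_0\geq0$ with $t_0=\Tr P_0\leq1$. If $\N$ is properly infinite, take
isometries $s_1,\dots,s_r$ with orthogonal ranges and put
$b_\al=\sum_ks_k(P_0^{1/2})_{k\al}$; then $P_0=[b_\al^*b_\be]$. We may
therefore assume that $\N$ has a faithful normal tracial state $\tau$. Both
sides are norm continuous in $W$, so we may also assume that
$W=\tau\Tr(h\,\cdot)$ with $h\geq0$ bounded.

\emph{Step 1: a perturbed maximum.} We work in
$L^2=L^2(M_r(\N),\tau\circ\Tr)$. Put $\Delta(P)=\|\Tr P-t_0\|_2$ and
$K=\{P\in L^2:P\geq0,\ \Delta(P)\leq1\}$. For $P\geq0$, H\"older's inequality
gives $\|P_{\al\be}\|_2\leq\|\Tr P\|_2$. So the closed convex set $K$ is
bounded. By Stegall's principle there is a linear functional $\ell$ with
$\|\ell\|\leq\ep$ such that
\[ W(P)+\ep\|P\|_2^2-\ep^{-1}\Delta(P)^2+\ell(P) \]
attains its maximum on $K$, say at $P$. Comparison with $P_0$ gives, as
$\ep\to0$,
\begin{equation}\label{near}
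W(P)\geq W(P_0)-O(\ep),\qquad \Delta(P)^2=O(\ep).
\end{equation}
Take $\ep$ so small that $\Delta(P)<1$. Let $s$ be the support of $P$ and
$s_\delta$ its spectral projection for $[\delta,\infty)$, $\delta>0$. If
$T=s_\delta Ts_\delta$ is bounded and self-adjoint, then $P+\lambda T\in K$
for all small real $\lambda$. The coefficient of $\lambda^2$ in the maximized
function cannot be positive, so
\begin{equation}\label{below}
\|\Tr T\|_2\geq\ep\|T\|_2 .
\end{equation}
By density, and by taking real and imaginary parts, (\ref{below}) holds on
all of $sL^2s$.

\emph{Step 2: the size of the support.} Let $\mathcal E$ be the
$C^*$-algebra on $L^2(\N,\tau)$ generated by the operators
$m_{x,y}:\eta\mapsto x\eta y$, $x,y\in\N$. Fix a central projection $z$ of
$\N$. For a unitary $u\in\N$ the vector functional of $zu$ sends $m_{x,y}$ to
$\tau(zu^*xuy)$. By Dixmier's theorem a net of convex combinations of these
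functionals converges to a positive functional $\theta$ on $\mathcal E$ with
\[ \theta(m_{x,y})=\tau(z\,x^\natural y^\natural). \]
This formula shows that $\theta$ is a trace.

Identify $L^2$ with $L^2(\N,\tau)^{r^2}$. The projection $G:T\mapsto sTs$ is
a matrix over $\mathcal E$ with diagonal entries
$m_{s_{\al\al},s_{\be\be}}$. The map $L=\Tr\circ\,G$ is a row over
$\mathcal E$, and $L^*L\geq\ep^2G$ by (\ref{below}). Hence
$V=L(L^*L+1-G)^{-1/2}$ is a row over $\mathcal E$ with $V^*V=G$ and
$VV^*\leq1$. Therefore
\[ \tau\big(z\,((\Tr s)^\natural)^2\big)
=\sum_{\al,\be}\theta(m_{s_{\al\al},s_{\be\be}})=\theta(VV^*)\leq\tau(z). \]
As $z$ was arbitrary, $(\Tr s)^\natural\leq1$. By comparison theory there is
$v\in M_r(\N)$ with $v^*v=s$ and $vv^*\leq e_{11}$. Only the first row
$(c_\al)$ of $vP^{1/2}$ can be non-zero, so $P=[c_\al^*c_\be]$.

\emph{Step 3: truncation.} Put $t=\Tr P=\sum c_\al^*c_\al$ and
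$b_\al=c_\al\max(t,1)^{-1/2}$. Then $\sum b_\al^*b_\al\leq1$. Since
$t_0\leq1$,
\[ \sum_\al\|c_\al-b_\al\|_2^2=\tau\big((t^{1/2}-1)_+^2\big)
\leq\|(t-1)_+\|_2^2\leq\Delta(P)^2 . \]
Now $W([c_\al^*c_\be])$ is a bounded quadratic form in
$(c_\al)\in L^2(\N,\tau)^r$, and $\sum\|c_\al\|_2^2=\tau(t)\leq2$. So
(\ref{near}) gives $W([b_\al^*b_\be])\geq W(P_0)-O(\ep^{1/2})$.
\end{pf}

\begin{pf}[ of Theorem \ref{main}]
Take $n=2$. By (\ref{prod}) the left hand side of (\ref{sharp}) is at most
$\nu(\Phi)$. Put $c=\sup\{\|y\|:y\in\CC_1\}$. If $c<\infty$, the admissible
element $w_1$ constructed in the proof of Theorem \ref{exact} satisfies
$w_1\geq c^{-1}$. So $\nu(\Phi)\leq c$ in every case. Since
$\sup_\phi\|D_\phi\|=\sup_{\|X\|\leq1}\|Q_1(X)\|$, it remains to show that
this supremum is at least $\|y\|$ whenever $y=\sum_kQ_1(X_k)$ and
$\sum X_k^*X_k\leq1$.

Choose an irreducible representation $\pi$ of $\M_1$ and a unit vector $\xi$
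with $\langle\pi(y)\xi,\xi\rangle=\|y\|$. If
$X_k=\sum_ix_{ki}\otimes y_{ki}$, write
\[ \sum_i\pi(x_{ki})\xi\otimes y_{ki}=\sum_{\al=1}^r\zeta_\al\otimes b_{k\al}
\]
with orthonormal vectors $\zeta_\al$ independent of $k$. Put
\[ P=\sum_k[b_{k\al}^*b_{k\be}],\qquad
W(T)=\sum_{\al,\be}\langle\pi(\Phi(T_{\al\be}))\zeta_\be,\zeta_\al\rangle .
\]
Then $W$ is a positive functional on $M_r(\M_2)$ and $W(P)=\|y\|$. Moreover
$\Tr P\leq1$, because $\Tr P$ is the slice of $\sum X_k^*X_k$ by the state
defined by $\xi$. Given $\ep>0$, Lemma \ref{choi} provides $b_\al$ with
$\sum b_\al^*b_\al\leq1$ and $W([b_\al^*b_\be])\geq\|y\|-\ep$.

By Kadison's transitivity theorem $\M_1$ contains unitaries $u_\al$ with
$\pi(u_\al)\xi=\zeta_\al$, and a self-adjoint $a$ with
$\pi(a)\zeta_\al=\al\zeta_\al$ for $\al=1,\dots,r$. Take continuous functions
$f_\al:\mathbb R\to[0,1]$ with disjoint supports and $f_\al(\al)=1$. The
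contractions $x_\al=f_\al(a)u_\al$ satisfy $\pi(x_\al)\xi=\zeta_\al$, and
$x_\al^*x_\be=0$ for $\al\neq\be$. Hence $X=\sum x_\al\otimes b_\al$ is a
contraction, and
\[ \|Q_1(X)\|\geq\langle\pi(Q_1(X))\xi,\xi\rangle=W([b_\al^*b_\be])
\geq\|y\|-\ep . \]
This proves (\ref{sharp}).

If $\nu(\Phi)<\infty$, bounded extensions exist in every order by
(\ref{prod}) and Lemma \ref{maj}. Conversely, a bounded extension in order
$n$ restricts to one in order two. Let $z\in Z_1$ carry the summands of types
I$_1$ and I$_2$. Lemma \ref{lin} shows that $D_\phi$ is bounded on
$(1-z)\A_0$. It is bounded on $z\A_0$ by (\ref{prod}), because the channel
$z\Phi:\M_2\to z\M_1$ has $\nu(z\Phi)\leq4$ by (\ref{weyl}). So if bounded
extensions exist for all $\phi$, every normal state is bounded on
$\{Q_1(X):\|X\|\leq1\}$. This set is then norm bounded, and
$\nu(\Phi)<\infty$ by (\ref{sharp}).
\end{pf}

\section{Applications to standard quantum mechanics}

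\subsection{Closed systems with an arbitrary algebra of observables}

Let all $\M_j$ equal $\M$. Evolution by automorphisms can be absorbed into
the tensor factors, so we take $\Phi_j=\id$. As in \cite{RW},
$D(X,Y)=\phi(\Pi(Y)^*\Pi(X))$ with
$\Pi(x_1\otimes\cdots\otimes x_n)=x_n\cdots x_1$. It is well known that $\Pi$
is bounded only for subhomogeneous algebras; see \cite{Qui} for related
results. For a single state the answer is a moment condition. Let $z_k$ be
the central projection of the type I$_k$ summand of $\M$ for $k<\infty$, and
put $z_\infty=1-\sum_{k<\infty}z_k$.

\begin{theo}\label{closed}
For every von Neumann algebra $\M$, every normal state $\phi$ and every
$n\geq2$,
\[ \|D\|=\|D\|_c=\sum_{1\leq k\leq\infty}k^{2(n-1)}\phi(z_k), \]
where $\infty\cdot0=0$. A bounded extension exists if and only if this sum is
finite.
\end{theo}

\begin{pf}
By (\ref{weyl}) the elements $w_j=\sum_{k<\infty}k^{-2(n-j)}z_k$ are
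admissible. So Theorem \ref{exact} bounds $\|D\|_c$ by the sum. Conversely,
let $(e_{il})$ be $k\times k$ matrix units whose unit is a central projection
$z$. The cyclic shift
\[ S=\sum_{i_0,\dots,i_{n-1}}e_{i_1i_0}\otimes e_{i_2i_1}\otimes\cdots
\otimes e_{i_0i_{n-1}} \]
is a unitary of $(z\M)^{\odot n}$, and $\Pi(S)=k^{n-1}z$. Such matrix units
exist of size $k$ in $z_k\M$ and of every finite size $m$ in $z_\infty\M$.
Add the shifts for $z_1,\dots,z_m$ and the shift of size $m$ for $z_\infty$.
The result is a contraction $X$ with
\[ D(X,X)=\sum_{k\leq m}k^{2(n-1)}\phi(z_k)+m^{2(n-1)}\phi(z_\infty). \]
Letting $m\to\infty$ proves the formula. If the sum is finite, Lemma
\ref{maj} gives a bounded extension. If it is infinite, the same elements
show that $D$ is unbounded on $(1-z_1-z_2)\A_0$, and Lemma \ref{lin} excludes
a bounded extension.
\end{pf}

\subsection{Finitely valued extensions}

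\begin{prop}\label{choice}
{\rm (i)} The homogeneous decoherence functional of every process has a
finitely valued extension.

{\rm (ii)} Let $\HH$ be infinite dimensional, $n\geq2$, and $\rho$ a density
operator. There are homogeneous histories $k,h_1,h_2,\dots$, with the $h_i$
pairwise orthogonal, such that for every extension $d$ of $d_\rho^{hom}$ the
function $S\mapsto d(\sum_{i\in S}h_i,k)$ on $2^{\mathbb N}$ lacks the Baire
property.
\end{prop}

\begin{pf}
(i) Use a Hamel basis to extend $R$ linearly from $\A_0$ to $\A$, and put
$d(p,q)=\langle Rp,Rq\rangle$.

(ii) Let $\psi$ be a unit eigenvector of $\rho$ with eigenvalue $\lambda>0$.
Let $(e_i)$ be an orthonormal sequence orthogonal to $\psi$, and choose $c>0$
so that $\eta=c\sum_ie_i/i$ is a unit vector. Writing $P_\xi$ for the
projection onto $\mathbb C\xi$, put
\[ h_i=P_{\psi+e_i}\otimes P_{e_i},\qquad k=P_\psi\otimes P_{\psi+\eta}, \]
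with the identity at all later times. Then
\[ d^{hom}_\rho(h_i,k)=\lambda\big\langle\tfrac12e_i,\tfrac12(\psi+\eta)
\big\rangle=\frac{\lambda c}{4i}. \]
These numbers are not summable. Apply Lemma \ref{baire}.
\end{pf}

\noindent\emph{Remark}: The proof of (ii) needs only ZF and dependent choice.
By Shelah \cite{She} it is consistent with these axioms, provided ZF is
consistent, that every set of reals has the Baire property. So the assertion
that the standard functional on $\ell^2$ has no finitely valued extension is
independent of ZF with dependent choice. It is false under the axiom of
choice. This does not affect the divergence of the ILS series proved in
\cite{RW}.

\subsection{A damped oscillator}

\begin{prop}\label{est}
Let $\Phi$ be a channel on $\B(\HH)$, let $(e_m)$ be an orthonormal basis,
and put $c_m=\|\Phi(P_{e_m})\|^{1/2}$. Then
$\sum_mc_m^2\leq\nu(\Phi)\leq(\sum_mc_m)^2$.
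\end{prop}

\begin{pf}
If $\Phi\lecp\Psi$ with $\Psi$ scalar valued, then $c_m^2\leq\Psi(P_{e_m})$.
This gives the first inequality. For the second, assume $C=\sum c_m<\infty$.
Write $\Phi(x)=V^*(x\otimes1)V$ and $V\xi=\sum_me_m\otimes V_m\xi$, so that
$\|V_m\|=c_m$. The triangle and Cauchy--Schwarz inequalities give
\[ \Big\|\sum_\al(x_\al\otimes1)V\xi_\al\Big\|^2
\leq\Big(\sum_mc_m\Big\|\sum_\al x_\al e_m\otimes\xi_\al\Big\|\Big)^2
\leq C\sum_mc_m\Big\|\sum_\al x_\al e_m\otimes\xi_\al\Big\|^2 . \]
This says that $\Phi\lecp\Psi$ for
$\Psi(x)=C\sum_mc_m\langle xe_m,e_m\rangle1$.
\end{pf}

In infinite dimensions, therefore, $\nu(\Phi)=\infty$ whenever $\Phi$ has a
bounded inverse. The obstruction found in \cite{RW} thus persists for every
norm continuous semigroup of channels. Unbounded generators can remove it.
Let $a$ be the annihilation operator of an oscillator, $H$ a real function of
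$a^*a$, and $\gamma>0$. The equation of two-photon loss,
\[ \dot\rho=-i[H,\rho]+\gamma\big(a^2\rho\,a^{*2}
-\tfrac12\{a^{*2}a^2,\rho\}\big), \]
preserves the matrices supported on the first $l$ levels, for each $l$. By
continuity it defines an evolution of all states. Let $\Phi_t$ be the dual
channels.

\begin{co}\label{osc}
For every initial state at time $t_1$ and all $t_1<\dots<t_n$, the
homogeneous decoherence functional of this oscillator has a unique completely
additive extension to all histories, and
\[ \|D\|\leq\prod_{j<n}\Big(2+\frac{6}{\gamma(t_{j+1}-t_j)}\Big)^2 . \]
\end{co}

\begin{pf}
In the number basis $(e_m)_{m\geq0}$ the evolution preserves each diagonal of
the matrix $\rho$. On the main diagonal it is the Markov chain which jumps
from $m$ to $m-2$ at rate $\gamma m(m-1)$. So $\Phi_t(P_{e_m})$ is diagonal,
and its entries are the probabilities of being at $m$ at time $t$. For
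$m\geq2$ these are at most the probability that $\sum_{k\geq m}T_k>t$, where
the $T_k$ are independent exponential variables with rates $\gamma k(k-1)$.
By Minkowski's inequality this sum has $L^3$-norm at most
$6^{1/3}/(\gamma(m-1))$. With $b=2/(\gamma t)$, Markov's inequality gives
$c_m^2\leq\min\{1,(b/(m-1))^3\}$. Hence
\[ \sum_mc_m\leq2+\int_0^\infty\min\{1,(b/x)^{3/2}\}\,dx=2+3b . \]
Apply Proposition \ref{est} and Corollary \ref{factor}.
\end{pf}

\subsection{An ILS-type representation for general processes}

The representation which Rudolph and Wright found for the standard functional
holds for any dynamics, whether or not a bounded extension exists.

\begin{prop}\label{ils}
Consider a process with $\M_j=\B(\HH_j)$, and put
$\mathcal H=\bigotimes_j\HH_j$. There is a unique bounded operator
$\mathfrak M$ on $\mathcal H\otimes\mathcal H$ such that
$d^{hom}(p,q)=\tr((p\otimes q)\mathfrak M)$ for all homogeneous projections
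$p,q$ of finite rank. It is a contraction. It is not of trace class if
$\HH_n$ is infinite dimensional.
\end{prop}

\begin{pf}
Let $F_j$ be the flip on $\HH_j\otimes\HH_j$, and let the unitary
$U_j=(\id\otimes\pi_j)(F_j)$ act on the $j$th factor of $\mathcal H$ and on
$K_j$. Then $G\xi=U_nV_{n-1}\cdots V_1U_1(\xi\otimes\Omega)$ defines an
isometry $\mathcal H\to\mathcal H\otimes K_n$. For a product vector $\xi$ and
a product basis $(e_\al)$,
\[ G\xi=\sum_\al e_\al\otimes R\big(|\xi\rangle\langle e_\al|\big). \]
Let $G_1,G_2:\mathcal H\otimes\mathcal H\to
\mathcal H\otimes\mathcal H\otimes K_n$ apply $G$ to the first and to the
second copy of $\mathcal H$, and put $\mathfrak M=G_2^*G_1$. For unit product
vectors $\xi,\eta$ we get
$\langle\mathfrak M(\xi\otimes\eta),\xi\otimes\eta\rangle
=\langle RP_\xi,RP_\eta\rangle$. Additivity gives the representation, and
polarization in each tensor factor gives uniqueness.

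If $\mathfrak M$ were of trace class, separate normality would give
$D(x,y^*)=\tr((x\otimes y)\mathfrak M)$ for $x,y\in\M_n$. Choose rank one
matrix units in $\M_n$ with $D(e_{11},e_{11})>0$. The operator
$\sum_{k\leq m}e_{k1}\otimes e_{1k}$ has norm one, so
$mD(e_{11},e_{11})=\sum_{k\leq m}D(e_{k1},e_{k1})\leq\|\mathfrak M\|_1$ for
every $m$. This is impossible.
\end{pf}

The sufficient condition for extendability given in \cite{RW}, tensor
boundedness, requires $\mathfrak M$ to be of trace class. It therefore covers
none of the extensions obtained in Theorem \ref{general}(iii) or Corollary
\ref{osc}.

\subsection{Discussion}

The norm $\|D\|$ measures how far the weight $d(p,p)$ of an inhomogeneous
history can exceed one. Suppose $\|D\|=\|D\|_c<\infty$, and let $d$ be the
extension built from a majorant of least mass. Then
\[ \tfrac1{16}\|D\|\leq\sup_pd(p,p)\leq\|D\|. \]
Indeed, a contraction is a combination of four positive contractions with
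unimodular coefficients, and each of these lies in the closed convex hull of
the projections. On infinite factors the logarithm of the largest weight is
thus, up to a bounded error, the sum of the max-informations of the time
steps. An infinite dimensional Hilbert space is no obstacle to Isham's axioms
as long as each step has finite max-information.

The hypothesis on $\M_n$ in Theorem \ref{general}(i) and in the last part of
Theorem \ref{exact} cannot be dropped, and Theorem \ref{main} cannot be
stated for a single state. To see this let $\M_1$ be a II$_1$ factor with
trace $\tau$, let $\M_2=\ell^\infty$, and let $\Phi(f)=\sum_if(i)e_i$, where
$(e_i)$ is an infinite partition of unity into non-zero projections. Then
$\nu(\Phi)\geq\sum_i\|e_i\|=\infty$. Yet for
$X=(x_i)\in\A=\ell^\infty(\M_1)$ we have
\[ \sum_i\tau(x_i^*e_ix_i)\leq\|X\|^2 , \]
so the functional of $(\tau;\Phi)$ has a bounded extension. For one fixed
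state, when $\M_n$ is not properly infinite, we have an explicit necessary
and sufficient condition only for closed systems (Theorem \ref{closed}).

\end{document}
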